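# A short proof of Gaussian decay for three-dimensional tricritical spins and polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauerschmidt, Lohmann and Slade constructed the tricritical point of the weakly coupled $n$-component $|\varphi|^6$ model on $\mathbb Z^3$, and the theta point of a polymer model which is its $n=0$ case. They proved that the two-point function there decays as $|x|^{-1}$. We give a self-contained proof of their theorem, for all $n\ge0$ and with the same error term. It uses one norm, one expansion per scale, and one explicitly computed second-order coefficient.

## 1 Introduction and main results

A critical point is reached by adjusting one parameter, and a tricritical point by adjusting two. In dimension three, tricritical correlations are expected to decay like those of the free field. Bauerschmidt, Lohmann and Slade [BLS] proved this at weak coupling, for spins and for a polymer at its collapse point. Their argument adapts the renormalisation group (RG) method of the five papers [BS], together with the stable manifold theorem of [BBS2]. Most of its nonperturbative estimates are imported from those works.

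Here we prove the theorem without importing any RG estimate. Beyond elementary Gaussian calculus, we use three published facts: the supersymmetric representation of the polymer model, a finite-range decomposition of the Green function, and the asymptotics of the Green function.

### 1.1 The $|\varphi|^6$ model

Let $\Lambda=\Lambda_N=\mathbb Z^3/L^N\mathbb Z^3$. For the six unit vectors $e$, let $\nabla^ef_y=f_{y+e}-f_y$, and let $\Delta=\sum_e\nabla^e$. For $n\ge1$ and $\varphi:\Lambda\to\mathbb R^n$, put $\tau_y=\frac12|\varphi_y|^2$. Given $a>0$ and $g,\nu\in\mathbb R$, consider the probability density proportional to
$$\exp\Big(-\tfrac12(\varphi,-\Delta\varphi)-\sum_y(a\tau_y^3+g\tau_y^2+\nu\tau_y)\Big).\tag{1.1}$$
Its two-point function is $G_N(x)=\frac1n\langle\varphi_0\cdot\varphi_x\rangle=\langle\varphi^1_0\varphi^1_x\rangle$.

### 1.2 The polymer model

Let $X(T)$ be the walk on $\Lambda$ with generator $\Delta$, started at $0$, and let $\mathsf L_{T,y}$ be its local time at $y$. For $n=0$ we set
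$$G_N(x)=\int_0^\infty \mathrm E\Big(e^{-\sum_y(a\mathsf L_{T,y}^3+g\mathsf L_{T,y}^2)}\,1_{X(T)=x}\Big)e^{-\nu T}dT .$$

### 1.3 Supersymmetry and $n=0$

For $n\ge1$ write $\Phi=\varphi$. For $n=0$ let $\Phi=(\varphi^1,\varphi^2,\psi,\bar\psi)$, with $\psi,\bar\psi$ Grassmann variables, and put
$$\Phi_y\cdot\Phi_{y'}=\varphi_y\cdot\varphi_{y'}+\psi_y\bar\psi_{y'}+\psi_{y'}\bar\psi_y,\qquad \tau=\tfrac12\Phi\cdot\Phi .$$
The normalised Berezin integral with weight (1.1), written for $\Phi$, then satisfies $G_N(x)=\langle\varphi^1_0\varphi^1_x\rangle$ [BBS1, Section 11.3].

We write $\mathbb E_\Gamma$ for Gaussian expectation with covariance $\Gamma$ over a field $\Xi$ with bosonic part $\zeta$. Its fermionic moments are determinants of $\Gamma$.

The *internal symmetries* are $O(n)$ if $n\ge1$. If $n=0$ they are $O(2)$ acting on $\varphi$, $SL_2$ acting on $(\psi,\bar\psi)$, and the derivation $Q=\sum_y(\psi_y\partial_{\varphi^1_y}+\varphi^1_y\partial_{\bar\psi_y})$. They leave $\Phi_y\cdot\Phi_{y'}$ and $\mathbb E_\Gamma$ invariant.

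### 1.4 Main result

**Theorem 1.1** ([BLS, Theorem 1.1])**.** *Let $n\ge0$ and let $L$ be sufficiently large. There are $a_*>0$ and a continuous function $(g^*(t,a),\nu^*(t,a))$ on $[0,a_*)\times(0,a_*)$ with the following properties. For $t>0$, the limit $G(x;t,a)=\lim_{N\to\infty}G_N(x)$ exists at $(a,g^*(t,a),\nu^*(t,a))$. As $x\to\infty$,*
$$\lim_{t\downarrow0}G(x;t,a)=\frac{A_{a,n}}{|x|}\Big(1+O\Big(\frac1{\log|x|}\Big)\Big),\qquad A_{a,n}=\frac{1+O(a)}{4\pi}.$$

The tricritical point is $(g_c,\nu_c)=(g^*(0,a),\nu^*(0,a))$. The proof also recovers its expansion from [BLS].

**Theorem 1.2.** *With $C_{00}=(-\Delta_{\mathbb Z^3})^{-1}_{0,0}$,*
$$g_c=-\tfrac32(n+4)C_{00}\,a+O(a^2),\qquad \nu_c=\tfrac34(n+2)(n+4)C_{00}^2\,a+O(a^2).$$

### 1.5 Discussion

#### 1.5.1 The simplifications

1. **One norm.** The method of [BS] combines a small-field norm with a large-field norm. We use a single norm with a weight that grows like $|\varphi|^{10}$. This monomial is irrelevant, so at large fields the weight itself produces the contraction.
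2. **One expansion.** The RG step is the single formula (2.10). No second-order term is built into the coordinates.
3. **Wick-ordered couplings.** These make the linear flow trivial. No triangularising change of variables is needed.
4. **No differential estimates.** The tuned trajectory is the fixed point of a holomorphic map, so a bound on the map implies that it contracts.
5. **No flow for the source strength.** Sources are treated as a shift of the field. The marginal term which they could create is small by translation invariance.

#### 1.5.2 Earlier work

Polymer coordinates go back to Brydges and Yau [BY], and finite-range decompositions to [BGM]. Taylor norms, localisation, nilpotent sources and the coalescence scale come from [BS, BBS3]. Polynomial bounds like our weight occur in [BS, BBS1] as consequences of the two norms.

Assigning a small polymer to a single block is due to Adams, Kotecký and Müller [AKM]; see also [ABKM]. A regulator that decays at large fields is used by Park [Pa]. Wick ordering by the unintegrated covariance is classical [Sa]. External fields are treated by shifts in [BPR]. The identity in Section 4.2 is a version, at every scale, of one that [BLS] uses at the last scale. For fixed points in a space of trajectories see [BMS], and for holomorphic contraction see [EH].

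#### 1.5.3 Constants

We choose, in this order, large constants $L\ge300$, $\ell_0$, $M$, $M'$, and then take $a$ small. Constants $c$ depend only on $n$, and constants $c_L$ only on $n$ and $L$. Those in $O(\cdot)$ may depend on $n,L,\ell_0,M,M'$. None depends on $a$, the mass, the scale, $N$ or $x$. Distances between sets are in the supremum norm.

## 2 The RG map

### 2.1 Covariance decomposition

Let $m^2\in[0,1]$, and let $C(y)$ be the kernel of $(-\Delta_{\mathbb Z^3}+m^2)^{-1}$. For $m=0$ we have $C(y)=(4\pi|y|)^{-1}+O(|y|^{-2})$ [LL, Theorem 4.3.1].

By [Ba] and [BBS1, Proposition 3.3.1], $C=\sum_{j\ge1}C_j$, where the $C_j$ are positive semi-definite, invariant under lattice symmetries, and continuous in $m^2$. For all $\alpha$ and $p$ they obey
$$C_j(y)=0\ \text{ if }|y|_\infty\ge\tfrac12L^j,\qquad|\nabla^\alpha C_{j+1}|\le c_{L,\alpha,p}(1+m^2L^{2j})^{-p}L^{-j(1+|\alpha|)}.\tag{2.1}$$
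Here $\nabla^\alpha$ is any product of $|\alpha|$ operators $\nabla^e$. Put
$$w_j=\sum_{i\le j}C_i,\qquad C_{>j}=C-w_j,\qquad \mu=\log_L(1/m)\in[0,\infty],\qquad\vartheta_j=2^{-(j-\mu)_+}.$$

Call $\Gamma$ *smooth at scale $j$* if $|\nabla^\alpha\Gamma|\le c_L\vartheta_j^2L^{-j(1+|\alpha|)}$ for $|\alpha|\le12$. By (2.1), this holds for $C_j$, $C_{j+1}$ and $C_{>j}$. For $m>0$ the torus Green function is $C^\Lambda=w_{N-1}+\Gamma_N$, where $\Gamma_N$ is the periodisation of $C_{>N-1}$. By (2.1) with $p=2$, $\Gamma_N$ is smooth at scale $N-1$ once $N-1\ge\mu$.

### 2.2 Potentials and the two-point function

Let $\tau_\Delta=\frac12\Phi\cdot(-\Delta\Phi)$ and $\tau_\nabla=\frac14\sum_e\nabla^e\Phi\cdot\nabla^e\Phi$. Let $\mathcal V$ be the complex space of polynomials
$$v=\sum_{p=0}^3v^{(p)}\tau^p+v^\Delta\tau_\Delta+v^\nabla\tau_\nabla,$$
and write $v(S)=\sum_{y\in S}v_y$.

Let $\theta F=F(\Phi+\Xi)$. The map $\mathbb E_\Gamma\theta$ is unipotent on $\mathcal V$. Define the Wick polynomial ${:}v{:}_j$ by $\mathbb E_{C_{>j}}\theta\,{:}v{:}_j=v$. Then $\mathbb E_{C_{j+1}}\theta\,{:}v{:}_j={:}v{:}_{j+1}$.

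Let $V_0\in\mathcal V$ be real, with $z=V_0^\Delta+V_0^\nabla>-1$. Since $\tau_\Delta(\Lambda)=\tau_\nabla(\Lambda)$, rescaling the field by $(1+z)^{1/2}$ turns (1.1) into the Gaussian with covariance $C^\Lambda$ weighted by $Z_0=e^{-V_0(\Lambda)}$, provided that
$$a=\frac{V_0^{(3)}}{(1+z)^3},\qquad g=\frac{V_0^{(2)}}{(1+z)^2},\qquad\nu=\frac{V_0^{(1)}+m^2}{1+z}.\tag{2.2}$$

Put $x_1=0$ and $x_2=x$. Introduce commuting variables with $\sigma_1^2=\sigma_2^2=0$, and let $J=\sigma_11_{x_1}+\sigma_21_{x_2}$, a field in the first component. We expand functions as
$$F=F^\varnothing+\sigma_1F^1+\sigma_2F^2+\sigma_1\sigma_2F^{12}.$$
On tori with $L^N\le4|x|_\infty$ we also impose $\sigma_1\sigma_2=0$. Completing the square gives, on larger tori,
$$G_N(x)=(1+z)\Big(C^\Lambda(x)+\big(\log Z_N(C^\Lambda J)\big)^{12}\Big),\qquad Z_N=\mathbb E_{C^\Lambda}\theta Z_0.\tag{2.3}$$

For $j<N$ let $Z_j=\mathbb E_{w_j}\theta Z_0$ and $Z_j^J(\Phi)=Z_j(\Phi+w_jJ)$. Under $\mathbb E_\Gamma$, let $\theta_JF=F(\Phi+\Xi+\Gamma J)$. Then $Z^J_{j+1}=\mathbb E_{C_{j+1}}\theta_JZ_j^J$ for $j+1<N$.

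### 2.3 Norms

Let $j_x$ be the least $j\ge0$ with $|x|_\infty\le33L^j$. With $b=(18n+132)(4\pi)^{-2}\log L$, set
$$\bar a_j=\frac a{1+ab(j\wedge\mu)},\qquad\ell_j=\ell_0\vartheta_jL^{-j/2},\qquad\epsilon_j=\delta_j^6=\bar a_jL^{3j}\ell_j^6,\qquad\mathfrak s_j=\vartheta_jL^{(j\wedge j_x)/2}.$$
Then $\epsilon_{j+1}\le\epsilon_j\le2^7\epsilon_{j+1}$ and $\mathfrak s_j/\ell_j\le L^j/\ell_0$. On $\mathcal V$ we use the norm
$$\|v\|_j=\max\big\{L^{3j}\ell_j^{2p}|v^{(p)}|\ (0\le p\le3),\ \ L^j\ell_j^2|v^\Delta|,\ \ L^j\ell_j^2|v^\nabla|\big\}.\tag{2.4}$$
The domain $\mathcal D_j\subset\mathcal V$ is defined by three conditions:

- $|v^{(3)}/\bar a_j-1|\le\frac14$;
- the entries of (2.4) with $p\le2$ are at most $\epsilon_j^{3/2}$;
- the last two entries are at most $M\epsilon_j$.

The scale-$j$ *coordinates* of a set $S$ are the linear forms $\ell_j^{-1}L^{j|\alpha|}\nabla^\alpha\Phi^i_y$ with $y\in S$ and $|\alpha|\le3$. Let $\|\varphi\|_S$ be the largest absolute value of a coordinate at $\varphi$, and let $\|\varphi\|'_S$ be the same maximum over $|\alpha|\in\{2,3\}$. Put
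$$A(S)=L^{-3j}\ell_j^{-2}\sum_{y\in S}|\varphi_y|^2 .$$

A function is *supported in $S$* if it is a real-analytic function of these coordinates. Expand such a function at $\varphi$, in the bosonic increments and the Grassmann variables, into homogeneous polynomials $F_p$. Let $\|F_p\|$ be the infimum of $\sum|\text{coefficients}|$ over all ways of writing $F_p$ as a polynomial in the coordinates. Define
$$\|F\|_{\varphi,R}=\sum_pR^p\|F_p\|,\qquad\|F\|_\varphi=\|F\|_{\varphi,1}.$$
If sources are present, we add the norms of the four components with weights $1,\mathfrak s_j,\mathfrak s_j,\mathfrak s_j^2$. We show the scale as a subscript when needed. Substitution in the power series gives
$$\|FF'\|_{\varphi,R}\le\|F\|_{\varphi,R}\|F'\|_{\varphi,R},\quad\|F(\cdot+f)\|_{\varphi,R}\le\|F\|_{\varphi,R+\|f\|},\quad\|F\|_{j+1,\varphi,R}\le L\|F\|_{j,\varphi,RL^{-1/2}}.\tag{2.5}$$
The shift $f$ may be a real field or a source field. The factor $L$ comes only from the source weights.

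### 2.4 Polymers and localisation

Pave $\Lambda$ by nested *$j$-blocks* of side $L^j$. A *polymer* $X$ is a union of $j$-blocks, and $|X|$ is their number. Blocks *touch* if they are at distance one, and this defines connected components. A connected polymer is *small* if $|X|<32$, and *large* otherwise. Let $X^*$ be the set of points within distance $L^j/8$ of $X$. For a block $B$, let $B^\square$ be the set of points within distance $34L^j$ of $B$.

An *activity* $K$ assigns to each connected $X$ a function supported in $X^*$. We extend it multiplicatively over components, with $K(\varnothing)=1$. We always require the following.

- $K^\varnothing$ is invariant under the internal symmetries, and covariant under the lattice symmetries that preserve the paving.
- $K$ is invariant under a change of sign of $(\varphi^1,\sigma_1,\sigma_2)$, of any other $\varphi^i$, and of $(\psi,\bar\psi)$.
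- $K^i(X)=0$ unless $X$ is within distance $L^j$ of $x_i$, and $K^{12}(X)=0$ unless this holds for both points.

With $\omega(X)=\max\{2,|X|/2\}$, define
$$\mathcal G_j(X,\varphi)=\exp\Big(\delta_j^2\sum_{B\subset X}(\|\varphi\|'_{B^*})^2-\delta_j^2A(X^*)\Big),$$
$$\|K\|_j=\sup_{X\text{ connected},\ \varphi}\ \frac{\|K(X)\|_\varphi}{\delta_j^{\omega(X)-2}(1+\|\varphi\|_{X^*})^{10}\,\mathcal G_j(X,\varphi)}.\tag{2.6}$$

We split the activity of a small polymer among *anchors* $B$ by writing $K(X)=\sum_BK(X,B)$, where
$$K(X,B)=\frac{1_{B\subset X}}{|X|}K^\varnothing(X)+1_{x_1\in B}\big(\sigma_1K^1(X)+\sigma_1\sigma_2K^{12}(X)\big)+1_{x_2\in B}\,\sigma_2K^2(X).$$
The sum $k(B)=\sum_{X\text{ small}}K(X,B)$ has at most $c$ nonzero terms and is supported in $B^\square$. Also, $k^{12}=0$ if $j<j_x$.

Let $F$ be supported in a cube. Substitute for $\Phi_y$ the generic quadratic polynomial $\sum_{|\beta|\le2}\xi_\beta(y-y_0)^\beta$, and give $\xi_\beta$ dimension $\frac12+|\beta|$. We say that $F$ *has dimension at least $d$* if every term in the resulting Taylor series at zero does. This property does not depend on $y_0$.

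Suppose that $F$ is supported in $B^\square$ and is invariant under the internal symmetries and the symmetries of the cube $B$. By Lemma A.2 there is a unique $\operatorname{Loc}F\in\mathcal V$ such that $F-(\operatorname{Loc}F)(B)$ has dimension at least $4$.

### 2.5 The RG map

Let $j+1<N$ and $\mathbb E=\mathbb E_{C_{j+1}}$. Let $B(y)$ be the $j$-block containing $y$, and let $\mathbf 1$ be the constant unit field in the first component. Given an activity $K$, define
$$r=\operatorname{Loc}\mathbb E_{C_{>j}}\theta\,k^\varnothing(B),\qquad\dot q=k^{12}(B(x_1))\big|_{\Phi=0},\qquad\lambda_i=\big(k^i(B(x_i))\big)'(0)[\mathbf 1].\tag{2.7}$$
To define $r$ we regard $B^\square$ as a subset of $\mathbb Z^3$. By covariance, $r$ does not depend on $B$. Given $v\in\mathcal V$, put
$$V={:}v{:}_j,\qquad W=V(\Phi+w_jJ),\qquad W_+={:}v-r{:}_{j+1}(\Phi+w_{j+1}J),\tag{2.8}$$
$$\mathcal Z_j(W,K)=\sum_Xe^{-W(\Lambda\setminus X^*)}K(X).\tag{2.9}$$
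Let $E_y=\dot q\,\sigma_1\sigma_21_{y=x_1}$, $\tilde W=W+E$ and $\tilde K(X,\cdot)=e^{-E(X^*)}K(X,\cdot)$. Then $\mathcal Z_j(W,K)=e^{\dot q\sigma_1\sigma_2}\mathcal Z_j(\tilde W,\tilde K)$.

Put $I(S)=e^{-\theta_J\tilde W(S)}-e^{-W_+(S)}$. For each $(j+1)$-block $B'$, insert
$$e^{-\theta_J\tilde W(B'\setminus X^*)}=e^{-W_+(B'\setminus X^*)}+I(B'\setminus X^*)$$
into $\theta_J\mathcal Z_j(\tilde W,\tilde K)$, and expand. A term is specified by $X$, an anchor for each small component of $X$, and the $(j+1)$-polymer $Y$ on which $I$ is chosen.

For a small component $X_i$, let $\pi(X_i)$ be the $(j+1)$-block containing its anchor. For a large component, let $\pi(X_i)$ be the union of the $(j+1)$-blocks that it meets. In both cases $X_i^*\subset\pi(X_i)^*$. Define
$$K_+(U)=\mathbb E\sum_{Y\cup\bigcup_i\pi(X_i)=U}e^{-W_+(U^*\setminus(X^*\cup Y))}\prod_{B'\subset Y}I(B'\setminus X^*)\prod_i\theta_J\tilde K(X_i,\cdot),\tag{2.10}$$
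where the dot stands for the anchor, if there is one.

Distinct components $U_1,U_2$ of $U$ satisfy $\operatorname{dist}(U_1^*,U_2^*)>\frac34L^{j+1}$. Hence the sum factorises over components, and by (2.1) so does the expectation. Therefore
$$\mathbb E\theta_J\mathcal Z_j(W,K)=e^{\dot q\sigma_1\sigma_2}\mathcal Z_{j+1}(W_+,K_+).\tag{2.11}$$

The symmetries of $K$ pass to $K_+$. So does the condition on sources, because $w_{j+1}$ has range $\frac12L^{j+1}$ and $E=0$ for $j<j_x$.

Formula (2.10) is local. When it is iterated from $K_0=0$, the quantities (2.7) at scale $j$ are therefore the same on all tori with $N>j$. For $\dot q$ we also assume $L^N>4|x|_\infty$.

The following theorem is proved in Appendix B. We write $F=\mathcal O(\eta)$ if $\|F\|_\varphi\le O(\eta)e^{\|\varphi\|^2}$ for all $\varphi$.

**Theorem 2.1.** *Let $v\in\mathcal D_j$, and suppose that*
$$\|K\|_j\le M'\epsilon_j^2,\qquad\mathfrak s_j\ell_j|\lambda_i|\le\ell_0^{-1/2}M'\epsilon_j^2\quad(i=1,2).\tag{2.12}$$
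*Then $\|r\|_j+\mathfrak s_j^2|\dot q|\le cM'\epsilon_j^2$ and $\|K_+\|_{j+1}\le M'\epsilon_{j+1}^2$. If the sources are set to zero, then at scale $j+1$,*
$$k_+(B')=\sum_{B\subset B'}\mathbb E\theta\big(k(B)-{:}r{:}_j(B)\big)+\tfrac12\operatorname{Cov}\big(\theta V(B'),\theta V(\Lambda)\big)+\mathcal O(\delta_{j+1}^{13}).\tag{2.13}$$

## 3 The second-order flow

In this section the sources are zero. Let $r_+$ be defined from $K_+$ as in (2.7), and let
$$\beta_j=(18n+132)\sum_y\big(C_{>j}(y)^3-C_{>j+1}(y)^3\big).$$
The sum is finite by (2.1).

**Proposition 3.1.** *Under the hypotheses of Theorem 2.1,*
$$r_+^{(3)}=\beta_j(v^{(3)})^2+O(\vartheta_j\bar a_j^{13/6}),\qquad L^{j+1}\ell_{j+1}^2\big(|r_+^\Delta|+|r_+^\nabla|\big)\le c_L\epsilon_{j+1}^2 .$$

The second constant does not depend on $M$. This is what allows us to choose $M$ in Section 4.

*Proof.* Apply $\operatorname{Loc}\mathbb E_{C_{>j+1}}\theta$ to (2.13). The first sum contributes zero, since $\mathbb E_{C_{>j}}\theta k(B)-r(B)$ has dimension at least $4$. The error contributes $O(\delta_{j+1}^{13})$, by Lemmas A.1 and A.2.

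The covariance contributes a bilinear expression $\mathsf B(v,v)$, and the same lemmas give $\|\mathsf B(v,v')\|_{j+1}\le c_L\|v\|_j\|v'\|_j$. We may thus delete the coefficients $v^{(0)},v^{(1)},v^{(2)}$ at cost $O(\epsilon_j^{5/2})$. By Wick's theorem,
$$\mathsf B(v,v)=\tfrac12\operatorname{Loc}\sum_{p\ge1}\frac1{p!}\big(\mathsf D^p_{C_{>j}}-\mathsf D^p_{C_{>j+1}}\big)\,v(B';\Phi)\,v(\mathbb Z^3;\Phi')\Big|_{\Phi'=\Phi},$$
where $\mathsf D_\Gamma=\sum_{y,y'}\Gamma(y-y')\,\partial_{\Phi_y}\cdot\partial_{\Phi'_{y'}}$.

Consider the terms containing a gradient monomial. They have $p\le2$. For $p=2$ they have degree $0$ or $4$ in $\Phi$, so they do not affect the coefficients of $\tau^3,\tau_\Delta,\tau_\nabla$. For $p=1$ the kernel is $C_{j+1}$, and convolution with it commutes with differences. The result either has degree two and contains four differences, or has degree six and vanishes on constant fields. In both cases its dimension is at least $4$.

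Thus only the $\tau^3$–$\tau^3$ term affects these three coefficients, which proves the second bound. Its part of degree six has $p=3$. The rules $\partial\tau=\Phi$ and $\partial\cdot\Phi=n$ hold for all $n\ge0$, and give
$$(\partial_\Phi\cdot\partial_{\Phi'})^3f(\tau)f(\tau')\big|_{\Phi'=\Phi}=8\tau^3(f''')^2+24\tau^2f''f'''+6(n+2)\tau(f'')^2 .$$
For $f=\tau^3$ this equals $12(18n+132)\tau^3$. Finally, an error $O(\delta_{j+1}^{13})$ in the norm (2.4) changes $r_+^{(3)}$ by $O(\bar a_j\delta_j^7)$. ∎

**Lemma 3.2.** *We have $\beta_j=O(\vartheta_j)$ and $\sum_{i<j}\beta_i=b(j\wedge\mu)+O(1)$.*

*Proof.* The first bound follows from (2.1), and reduces the second to $j\le\mu$. By telescoping and finite range, the sum equals
$$(18n+132)\sum_{|y|\le L^j}\big(C(y)^3-C_{>j}(y)^3\big).$$
The second term sums to $O(1)$. The Fourier representation shows that setting $m=0$ changes $C(y)$ by $O(m)$, uniformly in $y$. This changes the sum by $O(mL^j)=O(1)$. For $m=0$, we have $\sum_{|y|\le L^j}C(y)^3=(4\pi)^{-2}j\log L+O(1)$. ∎

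## 4 Analysis of the RG flow

Comparison with an integral for $i\le\mu$, and with a geometric series for $i>\mu$, gives
$$\sum_{i\ge j}\vartheta_i\bar a_i^2\le c\,\vartheta_j\bar a_j=O\Big(\frac1{j+1}\Big).\tag{4.1}$$

### 4.1 The bulk flow

**Proposition 4.1.** *With zero sources, there is a real sequence $v_j\in\mathcal D_j$ with*
$$v_0^{(3)}=a(1+v_0^\Delta+v_0^\nabla)^3,\qquad v_{j+1}=v_j-r_j,$$
*such that the activities generated from $K_0=0$ obey $\|K_j\|_j\le M'\epsilon_j^2$. Each $v_j$ is continuous in $(m^2,a)\in[0,1]\times(0,a_*)$. Moreover, $v_0^{(1)}$ and $v_0^{(2)}$ are $O(a^2)$.*

*Proof.* Prescribe arbitrarily, at every scale, the five coefficients of $v_j$ other than $a_j=v_j^{(3)}$. Normalise each by its maximal size in $\mathcal D_j$. The allowed choices then contain the open unit ball $\mathbb B$ of a complex $\ell^\infty$ space.

Define $a_0$ as in the statement. Recursively, let $K_{j+1}$ be the output of the RG map applied to $(v_j,K_j)$, and let $a_{j+1}=a_j-r_j^{(3)}$.

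*The recursion does not stop.* Suppose that $v_i\in\mathcal D_i$ for $i\le j$. Theorem 2.1 then applies at these scales. Since $r_0=0$, we have $a_1=a_0$. For $1\le i\le j$, Proposition 3.1 gives
$$\frac1{a_{i+1}}-\frac1{a_i}=\frac{r_i^{(3)}}{a_ia_{i+1}}=\beta_{i-1}+O(\vartheta_ia^{1/6}).$$
Also $1/a_0=1/a+O(1)$. By Lemma 3.2,
$$\frac1{a_{j+1}}=\frac1{\bar a_{j+1}}+O(1)+O(a^{1/6})(j\wedge\mu).$$
Hence $a_{j+1}/\bar a_{j+1}=1+O(a^{1/6})$, and $v_{j+1}\in\mathcal D_{j+1}$.

*The fixed point.* Let $T$ replace each prescribed coefficient of $v_j$ by the corresponding coefficient of $\sum_{i\ge j}r_i$. A fixed point of $T$ satisfies $v_{j+1}=v_j-r_j$.

For $p\le2$, the weight of $v^{(p)}$ in (2.4) grows by a factor at least $L/16$ per scale. The new entries of (2.4) are therefore $O(\epsilon_j^2)$, which is at most $\frac1{10}\epsilon_j^{3/2}$.

By Proposition 3.1 and (4.1), the two new gradient entries are at most
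$$c_L\vartheta_j^2\sum_{i\ge j}\vartheta_i^{-2}\epsilon_i^2\le c_L\ell_0^6\epsilon_j .$$
We choose $M$ so that this is at most $\frac1{10}M\epsilon_j$. Then $T\mathbb B\subset\frac1{10}\overline{\mathbb B}$.

Each $r_i$ arises from finitely many finite-dimensional Gaussian integrals. The bounds of Appendix B make these uniformly integrable, together with their field derivatives. By induction, $r_i$ is holomorphic in the finitely many prescribed coefficients on which it depends. It is also jointly continuous in these coefficients and in $(m^2,a)$. The series defining $T$ converge uniformly, by (4.1).

Cauchy's estimate on complex lines now shows that $T$ has Lipschitz constant at most $\frac15$ on $\frac12\overline{\mathbb B}$. It therefore has a unique fixed point there. This point is real because $T$ preserves real sequences.

Finally, $\frac12\overline{\mathbb B}$ is compact in the product topology, and $T$ is jointly continuous in that topology and in $(m^2,a)$. Any limit of fixed points is thus a fixed point, and uniqueness implies continuity. ∎

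### 4.2 The flow with sources

Fix this sequence $v_j$. Put $V_j={:}v_j{:}_j$ and $W_j=V_j(\Phi+w_jJ)$, and iterate the RG map with sources from $K_0=0$.

**Proposition 4.2.** *For all $j<N$, we have $\|K_j\|_j\le M'\epsilon_j^2$ and*
$$Z^J_j=e^{q_j\sigma_1\sigma_2}\mathcal Z_j(W_j,K_j),\qquad q_j=\sum_{i<j}\dot q_i.\tag{4.2}$$
*For $L^N>4|x|_\infty$, each $\dot q_i$ is continuous in $m^2$, and*
$$\dot q_i=1_{i\ge j_x}\,O(\vartheta_i\bar a_i^2L^{-j_x}).\tag{4.3}$$

*Proof.* Identity (4.2) follows from (2.11), and continuity follows as in Proposition 4.1. The bounds follow from Theorem 2.1, by induction on $j$ for all $N>j$ simultaneously, once we verify the hypothesis on $\lambda_i$.

This hypothesis is trivial for $j=0$. For $j\ge1$ we may compute $\lambda_i$ on $\Lambda=\Lambda_{j+1}$, and we may discard $\sigma_1\sigma_2$. Let
$$F=Z_j-e^{-V_j(\Lambda)}.$$
This function is invariant under *all* lattice translations.

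The torus contains $O(1)$ polymers at scale $j$. In the norm at $\varphi=0$, we have $e^{-W_j(S)}=1+O(\epsilon_j)$ by Lemma A.3. Also, a nonempty $X$ has $K_j(X)=O(\delta_j^{13})$ unless it is connected and small. Thus (4.2) gives, in that norm,
$$F(\Phi+w_jJ)=\sum_Bk(B)+O(\delta_j^{13}).$$
It follows that
$$F''(0)[w_j(\cdot-x_i)\mathbf 1,\mathbf 1]=\lambda_i+O\Big(\frac{\delta_j^{13}}{\mathfrak s_j\ell_j}\Big),\qquad|F''(0)[\mathbf 1,\mathbf 1]|\le c_L\ell_j^{-2}M'\epsilon_j^2 .$$

By translation invariance, the first derivative displayed is $|\Lambda|^{-1}\sum_yw_j(y)$ times the second. This factor is at most $c_LL^{-j}$ in absolute value. Therefore
$$\mathfrak s_j\ell_j|\lambda_i|\le c_L\ell_0^{-1}M'\epsilon_j^2+O(\delta_j^{13})\le\ell_0^{-1/2}M'\epsilon_j^2 .\qquad∎$$

## 5 Proof of Theorems 1.1–1.2

*Proof of Theorem 1.1.* Set $t=m^2$, and define $(g^*,\nu^*)$ by (2.2) with $V_0={:}v_0{:}_0$. By Proposition 4.1, the first equation in (2.2) holds, $(g^*,\nu^*,z)$ is continuous up to $t=0$, and $z=O(a)$.

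Fix $m>0$ and $x$, and let $j=N-1$ be large. The torus has $L^3$ blocks at scale $j$. By Proposition 4.2 and Lemma B.1, $\mathcal Z_j(W_j,K_j)=1+\mathcal O(\epsilon_j)$. Since $\Gamma_N$ is smooth at scale $j$, Lemma A.1 gives
$$Z_N(C^\Lambda J)=\mathbb E_{\Gamma_N}\theta_JZ_j^J\big|_{\Phi=0}=e^{q_j\sigma_1\sigma_2}(1+O(\epsilon_j)).$$
The $\sigma_1\sigma_2$ coefficient of the logarithm is $q_j+O(\epsilon_j/\mathfrak s_j^2)$. The error is $O(\vartheta_j^4)$, which tends to zero. By (2.3) and (4.3), the infinite-volume limit exists and equals
$$G(x;t,a)=(1+z)\Big(C(x)+\sum_{i\ge j_x}\dot q_i\Big).$$

By (4.1) and (4.3), the series converges uniformly in $m$. The right-hand side is therefore continuous at $m=0$. The same bounds show that the series is
$$O(L^{-j_x}/j_x)=O\big(1/(|x|\log|x|)\big).$$
The asymptotic formula for $C$ completes the proof, with $A_{a,n}=(1+z|_{m=0})/(4\pi)$. ∎

*Proof of Theorem 1.2.* At $m=0$ we have
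$${:}\tau^3{:}_0=\tau^3-\tfrac32(n+4)C_{00}\tau^2+\tfrac34(n+2)(n+4)C_{00}^2\tau+\text{const}.$$
Wick ordering changes the gradient monomials only by constants. Now use (2.2), together with $v_0^{(1)},v_0^{(2)}=O(a^2)$ and $z=O(a)$. ∎

## Appendix A. Norm estimates

In this appendix, norms are at scale $j$ unless marked otherwise.

### A.1 Gaussian integration

For a function of $(\Phi,\Xi)$, define $\|F\|_{\varphi,\zeta}$ as in Section 2.3, using the coordinates of both fields.

**Lemma A.1.** *Let $\Gamma$ be smooth at scale $j$, and let $S$ be a cube of side between $L^j$ and $L^{j+1}$.*

*(i) We have $\|\mathbb E_\Gamma F\|_\varphi\le\mathbb E_\Gamma\|F\|_{\varphi,\zeta}$ and $\mathbb E_\Gamma\exp(\ell_0^2\|\zeta\|_S^2/c_L)\le2$.*

*(ii) If $F$ is supported in $S$ and $\|F\|_\varphi\le e^{\|\varphi\|_S^2}$ for all $\varphi$, then $\|\mathbb E_\Gamma\theta_JF-F\|_{0,1/2}\le c_L/\ell_0$. The same holds for $\theta$.*

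*Proof.* Put $\eta=c_L/\ell_0$. Each variable $\ell_j^{-1}L^{j|\alpha|}\nabla^\alpha\zeta_y$ with $|\alpha|\le6$ has variance at most $\eta^2$. Also $\|\Gamma J\|\le\eta$.

By Gram's inequality, a product of $p$ fermionic coordinates of $\Xi$ has expectation at most $\eta^p$ in absolute value. This proves the first claim, even when the Taylor variables of $\Xi$ are given radius $\eta$.

On a cube of side $R$,
$$\max|f|\le\sum_{\beta\in\{0,1\}^3}R^{|\beta|}\operatorname{avg}|\nabla^\beta f|,$$
by the one-dimensional inequality in each direction. Thus $\|\zeta\|_S^2$ is at most $c_L$ times an average of squares of the Gaussian variables above. Jensen's inequality gives the second claim.

For (ii), give $\Phi$ radius $\frac12$ and $\Xi$ radius $\eta$. For $s\in[0,1]$, the $s$-derivative of $F(\Phi+s\Xi+s\Gamma J)$ has norm at $(0,\zeta)$ at most $c(\eta+\|\zeta\|_S)\|F\|_{s\zeta}$. Integrate over $s$ and use (i). ∎

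By smoothness of $C_{>j}$, we also have
$$\|{:}v{:}_j-v\|_j\le c_L\ell_0^{-2}\|v\|_j.\tag{A.1}$$

### A.2 Localisation

**Lemma A.2.** *Let $F$ be independent of the sources and supported in $B^\square$, with $\|F\|_{0,1/2}\le1$.*

*(i) If $F$ has the symmetries stated in Section 2.4, then $\operatorname{Loc}F$ exists, is unique, and obeys $\|\operatorname{Loc}F\|_j\le c$.*

*(ii) Suppose that $F$ has dimension at least $d$, where either $d\le\frac32$, or $d=4$ and $F$ is even. If $\|\varphi\|_{j+1}\le\frac14L^{1/2}$, then*
$$\|F\|_{j+1,\varphi}\le cL^{-d}(1+\|\varphi\|_{j+1})^8 .$$

*Proof.* (i) By internal symmetry, $F$ is even, its restriction to constant fields is a power series in $\tau$, and its quadratic part is a combination of the products $\Phi_y\cdot\Phi_{y'}$.

For $n=0$, this is seen as follows. Invariance under $O(2)\times SL_2$ makes the restriction equal to $f(\frac12|\varphi|^2)+f_1(\frac12|\varphi|^2)\psi\bar\psi$, and $Q$ forces $f_1=f'$. In the quadratic part, $Q$ likewise forces the bosonic and fermionic kernels to agree.

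Take $y_0$ to be the centre of $B$, and let $u$ be the first coordinate of $y-y_0$. By cubic symmetry, the terms of dimension less than $4$ are determined by six numbers. These are the coefficients of $1,\tau,\tau^2,\tau^3$ on constant fields, and the derivatives $F''(0)[\mathbf 1,u^2\mathbf 1]$ and $F''(0)[u\mathbf 1,u\mathbf 1]$.

The first four numbers determine the coefficients $v^{(p)}$. The last two equal $(-L^{3j},0)$ for $\tau_\Delta(B)$ and $(0,L^{3j})$ for $\tau_\nabla(B)$. Both are bounded by $cL^{5j}$ for $\tau(B)$. The linear system is thus triangular. Its solution is bounded in the norm (2.4), since the fields $\ell_j(u/L^j)^p\mathbf 1$ with $p\le2$ have norm at most $c$ on $B^\square$.

(ii) Let $\rho=1+\|\varphi\|_{j+1}$, so that $L^{-1/2}\rho\le\frac12$. By (2.5), the Taylor terms of degree at least $8$ contribute at most $(2L^{-1/2}\rho)^8$.

For the other terms, fix a lattice point $y_0\in B$. Summation along lattice paths expresses each coordinate through forward differences of order at most two at $y_0$, and coordinates of order three. The total coefficient is at most $c$. Substitute these expressions into $F_p$ for $p\le7$, and collect like terms.

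Evaluation on the quadratic Newton polynomial at $y_0$ shows that the monomials of dimension less than $d$ with no third difference cancel. A monomial with a third difference has dimension at least $\frac72$, and at least $4$ if its degree is even.

Passing to scale $j+1$ multiplies a coordinate of order $|\alpha|$ by at most $L^{-1/2-|\alpha|}$. Every surviving monomial therefore gains a factor $L^{-d}$. ∎

### A.3 The shift by the sources

**Lemma A.3.** *For $v\in\mathcal V$, $S\subset B^*$ and $R\le3$,*
$$\|v(S;\Phi+w_jJ)-v(S;\Phi)\|_{\varphi,R}\le c_L\ell_0^{-1}\|v\|_j(1+\|\varphi\|_S)^5 .$$

*Proof.* By (2.1), $|\nabla^\alpha w_j(y)|\le c_L(1+|y|)^{-1-|\alpha|}$ for $|\alpha|\le2$, and these functions vanish for $|y|_\infty>L^j+2$. Moreover,
$$\Delta w_j=-1_0+m^2C-\Delta C_{>j},\qquad m^2\sum_y|C(y)|\le1,\qquad|\Delta C_{>j}|\le c_LL^{-3j}.$$
Writing $f_i=w_j(\cdot-x_i)$, we obtain
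$$\sum|f_i|\le c_LL^{2j},\qquad\sum|\nabla f_i|\le c_LL^j,\qquad\sum|\Delta f_i|\le c_L,$$
$$\sum|f_1f_2|\le c_LL^j,\qquad\sum\big(|\nabla f_1||\nabla f_2|+|f_1\Delta f_2|+|f_2\Delta f_1|\big)\le\frac{c_L}{1+|x|}\le c_LL^{-j_x}.$$
For $\sum|f_1\Delta f_2|$, use the pointwise bounds within distance $|x|/2$ of $x_1$, and use $\sum|\Delta f_2|\le c_L$ elsewhere. The term with the points exchanged is treated in the same way.

Now expand the shifted polynomial. Relative to $\|v\|_j$, a term with $p$ sources and $p'$ differences acting on the $f_i$ carries the factor $L^{(p'-3)j}(\mathfrak s_j/\ell_j)^p$ times one of these sums. Since $\mathfrak s_j/\ell_j=\ell_0^{-1}L^{(j+j\wedge j_x)/2}$, each product is at most $c_L/\ell_0$. ∎

## Appendix B. Proof of Theorem 2.1

Put $\kappa=M'\epsilon_j^2$. Since $\|k(B)\|_{j,\varphi}\le c\kappa e^{\|\varphi\|_j^2}$, Lemmas A.1 and A.2 give $\|r\|_j+\mathfrak s_j^2|\dot q|\le c\kappa$.

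From now on, unmarked norms and parameters are at scale $j+1$. For a connected polymer $U$ and a block $B'$, put
$$\Sigma(\varphi)=\sum_{B'\subset U}\|\varphi\|^2_{B'^*},\qquad\rho=1+\|\varphi\|_{B'^*},\qquad h=\delta\rho .$$
We write $h_U$ for the maximum of $h$ over the blocks of $U$.

### B.1 Stability

Subtract from $\varphi$ its affine Taylor polynomial at a corner of $B'$. The remainder has norm at most $c\|\varphi\|'_{B'^*}$. An affine function is controlled by its mean square on $B'$. Hence, for a constant $c_1$ depending only on $n$,
$$\|\varphi\|^2_{B'^*}\le c_1\big(A(B')+(\|\varphi\|'_{B'^*})^2\big).\tag{B.1}$$
Set $\gamma=1/(7c_1)$. Let $\hat W=V(\Phi+w_{j+1}J)+E$, so that $\theta_J\tilde W=\theta\hat W$.

**Lemma B.1.** *Let $F$ be $W_+$ or $\hat W$. For $S\subset U^*$ and $s\in[0,1]$,*
$$\|e^{-sF(S)}\|_{\varphi,2}\le c^{|U|}e^{-4s\delta^2A(S)+\gamma\delta^2\Sigma(\varphi)}.$$
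*For every $X$ occurring in (2.10),*
$$\mathcal G_j(X,\varphi)\le e^{-4\delta^2A(X^*)+\gamma\delta^2\Sigma(\varphi)}.$$

*Proof.* The source-independent part of $F$ has norm $O(\epsilon)$ in $\mathcal V$, and its sextic coefficient has real part at least $\bar a/2$. Let $h_y=\delta|\varphi_y|/\ell$. Separate the value of the sextic term at $\varphi$ from the rest, and use the product property in (2.5).

The terms without gradients contribute to the logarithm of the norm at most
$$sL^{-3(j+1)}\sum_{y\in S}\Big(-\tfrac1{16}h_y^6+O(\delta)(1+h_y)^5\Big)\le c|U|-4s\delta^2A(S).$$
The gradient terms contribute $O(\delta^6)(|U|+\Sigma(\varphi))$.

The source-dependent part has cube zero, and by Lemma A.3 its norm is at most $O(\delta)\sum_{B'}h^5$. Its exponential therefore has norm at most
$$\prod_{B'}(1+O(\delta)h^5)^2\le c^{|U|}e^{\gamma\delta^2\Sigma(\varphi)/2}.$$
This proves the first bound.

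For the second, note that $\delta_j/\ell_j$ lies between $L^{-1/2}\delta/\ell$ and $2L^{-1/2}\delta/\ell$. Hence $\delta_j^2A_j\ge L^2\delta^2A$. Each $B'^*$ contains at most $2L^3$ blocks of scale $j$, so
$$\delta_j^2\sum_{B\subset X}(\|\varphi\|'_{j,B^*})^2\le2L^3\cdot4L^{-5}\delta^2\Sigma(\varphi).$$
This suffices for large $L$. ∎

Let $D=\theta_J\tilde W-W_+$. Then
$$I(S)=-D(S)\int_0^1e^{-s\theta\hat W(S)-(1-s)W_+(S)}ds.\tag{B.2}$$

**Lemma B.2.** *Insert (B.2) into a term of (2.10). The product of $\mathcal G_j(X,\varphi+\zeta)$ and the norms of all the exponentials of potentials is at most*
$$c^{|U|}\,\mathcal G(U,\varphi)\,e^{-\gamma\delta^2\Sigma(\varphi)+\frac12\Sigma(\zeta)}.$$
*Moreover, $\mathbb Ee^{\Sigma(\zeta)}\le2^{|U|}$.*

*Proof.* The sets on which these factors live partition $U^*$. Apply Lemma B.1, using the single block $B'$ in place of $U$ for each factor $I$.

At each site, the decay term is a convex combination of $4|\varphi_y|^2$ and $4|\varphi_y+\zeta_y|^2$. It is therefore at least $2|\varphi_y|^2-4|\zeta_y|^2$. The growth terms total at most
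$$2\gamma\delta^2\big(\Sigma(\varphi)+\Sigma(\varphi+\zeta)\big)\le\gamma\delta^2\big(6\Sigma(\varphi)+4\Sigma(\zeta)\big).$$
Now apply (B.1) to $7\gamma\delta^2\Sigma(\varphi)$.

For the last claim, divide the blocks into $27$ classes, each consisting of non-touching blocks. Use Hölder's inequality between classes, independence within each class, and Lemma A.1. ∎

The spare exponential factors absorb any fixed power of $1+h$ and of $1+\|\zeta\|_{B'^*}$, at the cost of a constant per block.

### B.2 Order counting

The only term of degree six in $\Phi$ in $D$ has coefficient $r^{(3)}$. With Lemma A.3, this gives, for $S\subset B'$,
$$\|D(S)\|_{\varphi,\zeta}\le\big(O(\epsilon)\rho^5+O(\epsilon^2)\rho^6\big)(1+\|\zeta\|)^6\le O(\delta)\,h^5(1+h)(1+\|\zeta\|)^6 .$$
By (2.5) and (2.6), with $h$ and $\|\zeta\|$ maximised over the blocks of $\pi(X_i)$,
$$\|\theta_J\tilde K(X_i,\cdot)\|_{\varphi,\zeta}\le O(1)^{|X_i|}\,\delta^{\omega(X_i)}h^{10}(1+\|\zeta\|)^{10}\,\mathcal G_j(X_i,\varphi+\zeta).$$

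Define the *order* of a term in (2.10) to be $\omega=|Y|+\sum_i\omega(X_i)$. We claim that $\omega\ge|U|$. It suffices to check that $|\pi(X_i)|\le\omega(X_i)$ for large $X_i$.

A walk around a spanning tree lists the blocks of $X_i$ in at most $2|X_i|$ steps. Any $L$ consecutive blocks on this walk meet at most $8$ blocks of scale $j+1$. Thus
$$|\pi(X_i)|\le8+16|X_i|/L\le|X_i|/2 ,$$
which proves the claim.

There are at most $O(1)^{|U|}$ terms for a given $U$. Each block of $U$ is associated with $O(1)$ factors. A term of order $\omega\ge2$ contains at least ten powers of $h$. We keep ten, and absorb all other polynomial factors by Lemma B.2. The norm of the term is then at most
$$O(1)^{|U|}\,\delta^\omega h_U^{10}\,\mathcal G(U,\varphi).\tag{B.3}$$
Since $\max\{3,|U|\}-\omega(U)\ge\max\{1,|U|/3\}$, the terms of order at least three contribute $O(\delta^{13})$ to $\|K_+\|$.

Every other term either has $Y=\varnothing$ and $X$ small, or has $X=\varnothing$ and $|Y|\le2$. In the first case we replace $\tilde K$ by $K$. In the second we expand
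$$I=e^{-W_+}\big(-D+\tfrac12D^2-\cdots\big)$$
to total order two in $D$. The Taylor remainders have the integral form (B.2), with three factors of $D$ in all.

By (2.8),
$$\mathbb ED(B')=\sum_{B\subset B'}\mathbb E\theta_JP(B),\qquad P={:}r{:}_j(\Phi+w_jJ)+E .$$
This has norm $O(\delta^6)h^6$, so we may replace second moments of $D$ by covariances. Each of these replacements has an error bounded by (B.3) with $\omega\ge3$.

We conclude that $K_+=\mathcal L+\mathcal Q+\mathcal R$, with $\|\mathcal R\|=O(\delta^{13})$. The only nonzero values of $\mathcal L$ and $\mathcal Q$ are the following, where $B'$ and $B''$ are distinct touching blocks:
$$\mathcal L(B')=\sum_{B\subset B'}\Big(\sum_{X\text{ small}}e^{-W_+(B'^*\setminus X^*)}\,\mathbb E\theta_JK(X,B)-e^{-W_+(B'^*)}\,\mathbb E\theta_JP(B)\Big),$$
$$\mathcal Q(B')=\tfrac12e^{-W_+(B'^*)}\operatorname{Cov}\big(\theta_JW(B'),\theta_JW(B')\big),$$
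$$\mathcal Q(B'\cup B'')=e^{-W_+((B'\cup B'')^*)}\operatorname{Cov}\big(\theta_JW(B'),\theta_JW(B'')\big).$$

The polynomial $\theta_JW-\mathbb E\theta_JW$ has degree at most five in $\Phi$ and does not involve $K$. By Lemma B.2, $\|\mathcal Q\|\le c_M\epsilon^2$, with $c_M$ independent of $M'$.

By Lemma B.1,
$$\|e^{-W_+(S)}-1\|_\varphi\le O(\epsilon)\rho^6e^{\gamma\delta^2\|\varphi\|^2}\qquad(S\subset B'^*).$$
Replacing the exponentials in $\mathcal L$ and $\mathcal Q$ by $1$ therefore costs $\mathcal O(\epsilon^3)$. Non-touching blocks have zero covariance, so this proves (2.13).

### B.3 Contraction

We show that
$$\|\mathcal L\|\le\big(cL^{-1}+c_L\ell_0^{-1/2}\big)\kappa+O(\epsilon^3).\tag{B.4}$$

**Large fields.** Suppose that $\|\varphi\|_{B'^*}\ge\frac14L^{1/2}$. Then
$$1+\|\varphi+\zeta\|_j\le cL^{-1/2}\rho\,(1+\|\zeta\|).$$
By (A.1) and Lemma A.3, $\|P(B)\|_{j,\varphi}\le c\kappa(1+\|\varphi\|_j)^6$.

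By (2.5), (2.6) and Lemma B.2, each term of $\mathcal L(B')$ thus has norm at most
$$c\,L\cdot L^{-5}\,\kappa\,\rho^{10}\,\mathcal G(B',\varphi).$$
There are at most $cL^3$ terms, so no cancellation is needed in this case.

**Small fields.** Suppose that $\|\varphi\|_{B'^*}\le\frac14L^{1/2}$. Then $\mathcal G(B',\varphi)\ge\frac12$, and in the norm at $\varphi$,
$$\mathcal L(B')=\sum_{B\subset B'}\mathbb E\theta_J\big(k(B)-P(B)\big)+O(\epsilon^3).$$
Let
$$F_B=k(B)-\big(\operatorname{Loc}k^\varnothing(B)\big)(B)-\sum_{i:\,x_i\in B}\lambda_i\sigma_i\varphi^1_{x_i}-E(B).$$

By Lemmas A.1–A.3 and (A.1), each of the following operations changes its argument by at most $c_L\kappa/\ell_0$ in the norm $\|\cdot\|_{j,0,1/2}$:

- the expectation $\mathbb E\theta_J$;
- the expectation in the definition of $r$;
- the Wick ordering in $P$;
- the shift in $P$.

The terms $\lambda_i$ are bounded by (2.12). Hence
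$$\|\mathbb E\theta_J(k(B)-P(B))-F_B\|_{j,0,1/2}\le c_L\ell_0^{-1/2}\kappa .$$
By (2.5), these differences contribute at most $c_L\ell_0^{-1/2}\kappa$ to the norm at $\varphi$ at scale $j+1$.

We have $\|F_B\|_{j,0,1/2}\le c\kappa$. Apply Lemma A.2(ii) to each component, using the sign symmetries of $K$.

- $F_B^\varnothing$ is even and has dimension at least $4$. There are $L^3$ blocks, so the total factor is $cL^3L^{-4}$.
- $F_B^i$ is odd, and its linear part vanishes on constant fields. It therefore has dimension at least $\frac32$. It occurs for one block, and $\mathfrak s_{j+1}\le L^{1/2}\mathfrak s_j$. The factor is $cL^{1/2}L^{-3/2}$.
- $F_B^{12}$ is even and vanishes at zero, so it has dimension at least $1$. It occurs for one block, and only when $j\ge j_x$, in which case $\mathfrak s_{j+1}\le\mathfrak s_j$. The factor is $cL^{-1}$.

Thus $\sum_B\|F_B\|_\varphi\le cL^{-1}\kappa\rho^8$, which completes the proof of (B.4).

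### B.4 Choice of constants

Since $\kappa\le2^{14}M'\epsilon^2$, we have proved that
$$\|K_+\|\le2^{14}\big(cL^{-1}+c_L\ell_0^{-1/2}\big)M'\epsilon^2+c_M\epsilon^2+O(\delta^{13}).$$
Choose $L$ and then $\ell_0$ so that the first term is at most $\frac14M'\epsilon^2$. Choose $M$ as in Proposition 4.1, and put $M'=4c_M$. For sufficiently small $a$, the last term is at most $\frac12M'\epsilon^2$. This proves Theorem 2.1. ∎
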